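\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\M}{{\cal M}}
\newcommand{\W}{{\cal W}}
\newcommand{\Pp}{{\cal P}}
\newcommand{\Z}{{\cal Z}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\vol}{\upsilon}
\begin{document}
\title{Gauge theories of spin connection:\\
classification of ghost-free limits to Einstein gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an arbitrary analytic Lagrangian built from the strength of the
$SL(2,{\mathbb C})$ gauge field, an auxiliary tetrad and auxiliary scalars, near
a vacuum of constant strength with a positive gravitational constant. We find all
Lagrangians that have no ghost in the vacuum and keep their constraint structure
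when the interactions are included. Besides general relativity, they form one
family with two free functions of a scalar. Its couplings $z$ to the
Einstein--Holst terms and $c$ to the Euler--Pontryagin terms, written as complex
numbers, obey ${\rm Im}(c'/z^2)=0$. Each member has exactly three degrees of
freedom in the nonlinear theory, on any spacelike slicing. The family contains
theories with zero cosmological constant, a massive non-graviton mode and a
Chern--Simons coupling. The same condition on $c$ and $z$ makes the sign of the
kinetic energy of cosmological gravitational waves independent of momentum.
\end{abstract}

\section{Introduction}
The generators of $SL(2,{\mathbb C})$ acting on Weyl spinors span the algebra $\g$
of real bivectors $x^{ab}$. With $\eta={\rm diag}[-1,1,1,1]$ and
$\epsilon_{0123}=1$, the duality and the invariant pairing on $\g$ are
\begin{equation}
(\star x)^{ab}=\tfrac12\,\epsilon^{ab}{}_{cd}\,x^{cd},\qquad
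\la x,y\ra=\tfrac14\,\epsilon_{abcd}\,x^{ab}y^{cd}.
\end{equation}
The operator $\star$ is symmetric and $\star^2=-1$. A complex number therefore acts
on $\g$ by the rule $i\to\star$. For a connection $A$ and a tetrad $e^a$ we write
\begin{description}
\item[~~] $F=dA+A\wedge A$ for the strength and $D$ for the covariant derivative,
\item[~~] $\Sigma^{ab}=e^a\wedge e^b$ for the basis of two-forms,
\item[~~] $\vol=\frac16\la\Sigma\wedge\Sigma\ra$ for the volume form,
\item[~~] $F=f\Sigma$, where the operator $f$ on $\g$ holds the 36 components of $F$.
\end{description}
Then $\la\Sigma\wedge F\ra=\frac12R\,\vol$ is the Einstein term and
$\la i\Sigma\wedge F\ra$ is the Holst term, while $\la F\wedge F\ra$ and
$\la iF\wedge F\ra$ are the Euler and Pontryagin forms.

Kiselev \cite{Kis} proposed that Einstein gravity is the low-energy limit of the
gauge theory of $A$ with an auxiliary tetrad. In his model a vacuum value of the
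strength sets the Planck scale, the non-graviton modes become massive, and the
cosmological constant cancels. The effective action that should produce this
vacuum was assumed, and the removal of modes with negative kinetic energy rested
on an unproved separation of variables.

In this paper we determine all effective actions, depending algebraically on the
strength, for which such a limit is consistent. We take
\begin{equation}
L=\ell(f,\varphi^\alpha)\,\vol,
\label{L}
\end{equation}
where $\ell$ is any real-analytic Lorentz-invariant function and the
$\varphi^\alpha$ are optional auxiliary scalars. Parity is not assumed. The vacuum
is a solution with $F=\lambda\Sigma$, where the constant $\lambda$ may have either
sign or vanish. We suppose that the auxiliary equations are nonsingular in the
sense of section 2, and that the squared Planck mass $M^2$ of section 3.1 is
positive. The vacuum is called {\it ghost-free} if the quadratic action has no
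mode with a negative kinetic term. It is called {\it regular} if the interactions
neither change the number of primary constraints nor spoil their commutation
(section 4.1). The result is the following.

{\it The vacuum is ghost-free and regular if and only if, near the vacuum and up
to a redefinition of auxiliary fields and topological terms, $L$ is equal to
\begin{equation}
L_0=\la z(\phi)\Sigma\wedge F\ra+\tfrac12\la c(\phi)F\wedge F\ra-V(\phi)\,\vol,
\label{L0}
\end{equation}
with $z,c$ complex, $V$ real, and $\re z=M^2$ in the vacuum. Here either $z,c,V$
are constants, which is general relativity, or they are analytic functions of one
real scalar $\phi$ such that
\begin{equation}
c'(\phi)=g(\phi)\,z(\phi)^2\quad\mbox{with real }g,
\label{cond}
\end{equation}
and, in the vacuum,
\begin{equation}
\rho\equiv\im\frac{z'+\lambda c'}{z}\neq0 .
\label{rho}
\end{equation}
In the second case the nonlinear theory has exactly three degrees of freedom.}

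Rescaling the tetrad and relabelling $\phi$ remove two of the four real functions
in $z,g,V$, so two are essential.

Several parts of this problem have been treated before. A generic theory of this
kind has eight degrees of freedom \cite{AK}, namely two gravitons and a scalar
\cite{Spe}, and in the Lorentzian signature one graviton is a ghost \cite{Mit}.
Krasnov and Mitsou \cite{KM} characterized general relativity as the only
pure-connection theory with two degrees of freedom, at $\lambda\neq0$. Their
uniqueness result does not cover theories with a massive mode, which are the
subject of \cite{Kis}. The familiar examples with such a mode are those with
$g=0$. They are the models with a dynamical Immirzi field \cite{Imm} and the
scalar-tensor sector of modified Plebanski gravity \cite{Beke}. They include the
curvature-squared theories described in \cite{KSZ} as the only known ones with a
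healthy spectrum for arbitrary parameters.

The work closest to (\ref{cond}) is that of Alexandrov, Speziale and Zlosnik
\cite{ASZ}. They studied (\ref{L0}) with constant $z$, $c\propto1/\phi$ and
$V\propto\phi$. They found three degrees of freedom, instead of five, under a
relation between the couplings which is (\ref{cond}) for their model. That count
refers to generic configurations, and it changes on the de Sitter backgrounds they
examined. The new points here are the condition for arbitrary functions, a count
that holds in a whole neighbourhood of the vacuum, and the proof that there are no
other theories. By (\ref{rho}), a variable $z$ is indispensable when the
cosmological constant vanishes.

Section 2 puts the field equations in a form independent of the auxiliary fields.
Section 3 gives the Planck mass and the spectrum. In section 4 we define regularity
and prove that the conditions above are sufficient, and in section 5 that they are
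necessary. Section 6 treats quadratic Lagrangians, the cosmological term and
gravitational waves.

\section{Vacuum strength. Field equations}
Any $\g$-valued two-form can be written as $\psi\Sigma$ with $\psi\in{\rm End}\,\g$.
If $\dagger$ is the adjoint with respect to $\la\,,\ra$, then
\begin{equation}
\la\psi\Sigma\wedge\chi\Sigma\ra=\tr(\psi^\dagger\chi)\,\vol .
\end{equation}
The usual irreducible decomposition of the curvature is orthogonal for this product:
\begin{equation}
{\rm End}\,\g=Y\oplus Z,\quad
Y={\mathbb R}\oplus{\rm ad}\,\g\oplus{\cal S},\quad
Z={\mathbb R}{\star}\oplus Z_0,\quad Z_0=\W\oplus\Pp .
\end{equation}
The space $Y$ describes the variations of the tetrad: $\delta e^a=h^a{}_be^b$ gives
$\delta\Sigma=\hat h\Sigma$ with $\hat h\in Y$. Its three parts come from the trace,
the antisymmetric part and the symmetric traceless part of $h$. The space $Z$
consists of the traceless operators with $\psi^\dagger=\psi$. In it, $\W$ holds the
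ten Weyl components, which commute with $\star$, and $\Pp=\star{\cal S}$ holds nine
components, which anticommute with $\star$.

Define the two-form $B$ by $\delta_FL=\la B\wedge\delta F\ra$. The field equations are
\begin{equation}
\frac{\partial L}{\partial e}=\frac{\partial L}{\partial\varphi^\alpha}=0,
\qquad DB=0 .
\label{eom}
\end{equation}
In a Lorentz-invariant vacuum $f$ is a complex constant and $De=0$. The Bianchi
identity $F^{ab}\wedge e_b=0$ then forces $f=\lambda$ to be real. By invariance
$B=b_0\Sigma$ with a complex constant $b_0$, so $DB=0$, and (\ref{eom}) reduces to
\begin{equation}
2\ell=\lambda\,\partial_\lambda\ell,\qquad \partial\ell/\partial\varphi^\alpha=0 .
\label{vac}
\end{equation}

We assume that near the vacuum the algebraic equations in (\ref{eom}) define a
manifold whose tangent spaces are given by their linearization.\footnote{This holds
when the linearized equations are independent. It also allows for identities
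between them, such as the one due to Weyl invariance.} Let $\M$ be the image of
this manifold in the 72-dimensional space of pairs $(F,B)$ at a point of
space-time. On the manifold $\delta L=\la B\wedge\delta F\ra$. By linear symplectic
reduction, the image of each tangent space is a Lagrangian subspace for the form
\begin{equation}
\sigma=\la\delta B\wedge\delta'F\ra-\la\delta'B\wedge\delta F\ra .
\end{equation}
So the rank is constant, and $\M$ is locally an analytic Lagrangian submanifold of
dimension 36. This is the standard description of a field theory by its
constitutive relation \cite{KT}. The manifold $\M$ is invariant under the gauge
group and under $GL(4)$ acting on the world indices. The scaling $e\to te$,
$F\to t^2F$ gives $L=\frac12\la B\wedge F\ra$ on $\M$.

Thus the theory is the system $(F,B)\in\M$, $DB=0$. Two Lagrangians with the same
$\M$ differ only in the choice of auxiliary fields, and this is the meaning of
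``redefinition'' in our result. Subtracting the topological term
$\frac12\la wF\wedge F\ra$ with constant $w$ shifts $B\to B-wF$ and changes no
solution.

\section{Weak fields}
\subsection{Einstein gravity}
The tangent space $T$ of $\M$ at the vacuum is Lorentz-invariant. The auxiliary
fields have no component of Weyl type. Hence $\delta B=w\,\delta F$ on $\W$, where
the complex number $w$ is defined by
\begin{equation}
\ell(\lambda+W)=\ell(\lambda)+\tfrac12\tr(wW^2)+O(W^3),\qquad W\in\W .
\label{w}
\end{equation}
From now on we subtract the topological term with this $w$. The vacuum becomes
$B=z_0\Sigma$, where
\begin{equation}
z_0=b_0-\lambda w,\qquad M^2\equiv\re z_0 .
\label{M}
\end{equation}
We assume $M^2>0$. Equation (\ref{S2}) below shows that $M^2=1/8\pi G$.

Parametrize the variations by $\beta,\chi\in{\rm End}\,\g$:
\begin{equation}
\delta B=z_0\beta\Sigma,\qquad z_0\,\delta F-\lambda\,\delta B=\chi\Sigma,\qquad
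\sigma=\tr(\beta^\dagger\chi'-\beta'^\dagger\chi)\,\vol .
\end{equation}
By $GL(4)$ invariance, $T$ contains all vectors with $\beta\in Y$, $\chi=0$. Since
$T$ is Lagrangian, it follows that $\chi\in Z$ on $T$. What remains is an invariant
Lagrangian relation between $\beta_Z$ and $\chi$. The three parts of $Z$ are
inequivalent representations, so Schur's lemma gives
\begin{equation}
\beta_\W=0,\qquad \beta_\Pp=-\mu\,\chi_\Pp,\qquad \beta_\star=-\nu\,\chi_\star,
\qquad \mu,\nu\in{\mathbb R}\cup\{\infty\}.
\label{T}
\end{equation}
Thus the linear theory depends on $\ell$ only through $\lambda$, $z_0$, $\mu$ and $\nu$.

\subsection{Massive modes}
We find the spectrum by the bimetric method of \cite{Spe,Mit}, in a form that also
covers $\lambda=0$. Put $B=z_0(1+\beta)\Sigma$, with the vacuum $\Sigma$ and
$\beta_\W=0$, in the action
\begin{equation}
S=\int\la B\wedge F\ra-\frac\lambda2\la z_0^{-1}B\wedge B\ra
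+\Big(\frac{\tr\beta_\Pp^2}{2\mu}+\frac{\tr\beta_\star^2}{2\nu}\Big)\vol .
\label{BF}
\end{equation}
If $\mu$ or $\nu$ vanishes, the corresponding part of $\beta$ is set to zero.
Variation of $\beta$ reproduces $T$. So (\ref{BF}) and (\ref{L}) have the same
quadratic action, up to auxiliary fields.

Remove the ${\rm ad}\,\g$ part of $\beta$ by a gauge transformation. Then
$\beta=\hat h+\star\hat k$ with real symmetric $h$ and $k$. To first order, the
self-dual part of $B$ is $z_0$ times the self-dual part of $\Sigma$ for the complex
tetrad $(1+h+ik)e$. Second-order changes of $B$ do not matter, since the background
is a solution. The first two terms of (\ref{BF}) are therefore the self-dual
Palatini action for this tetrad plus its conjugate. Eliminating the connection turns
them into $\re[z_0E(h+ik)]$, where $E(h)$ is the quadratic part of
$\int(\frac12R-3\lambda)\vol$ for the Levi-Civita connection.

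Write $k_{ab}=\bar k_{ab}+\kappa\eta_{ab}$ with traceless $\bar k$. Then
$\tr\beta_\Pp^2=2\bar k_{ab}\bar k^{ab}$ and $\tr\beta_\star^2=-24\kappa^2$.
Completing the square, we get
\begin{equation}
S_2=M^2E\Big(h-\frac{\im z_0}{M^2}\,k\Big)-\frac{|z_0|^2}{M^2}E(k)
+\int\Big(\frac{\bar k_{ab}\bar k^{ab}}{\mu}-\frac{12\kappa^2}{\nu}\Big)\vol .
\label{S2}
\end{equation}
The first term is the Einstein graviton, with the cosmological constant $3\lambda$.

On transverse traceless fields
$E(k)=\frac12\int k_{ab}(\Box-2\lambda)k^{ab}\,\vol$. For any $\mu\neq0$ these modes
of $k$ propagate, with $m_2^2=2M^2/(\mu|z_0|^2)$ and a negative kinetic term.

For $\mu=0$ only $\kappa$ is left, and
$E(\kappa\eta)=\int[3(\nabla\kappa)^2-12\lambda\kappa^2]\vol$. This scalar has a
kinetic term of the correct sign in (\ref{S2}), and the mass
\begin{equation}
m_0^2=\frac{4M^2}{\nu|z_0|^2}-4\lambda .
\label{m0}
\end{equation}
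It is absent if $\nu=0$.

Thus the vacuum is ghost-free exactly when $\mu=0$, which we assume from now on. The
only possible non-graviton mode is then one scalar. We put $\Z=Z_0$ if $\nu\neq0$,
and $\Z=Z$ if $\nu=0$. In both cases the vectors of $T$ with $\delta B=0$ are those
with $\chi\in\Z$.

\section{Hamiltonian dynamics}
\subsection{Primary constraints}
Take a spacelike slice $t={\rm const}$ and a frame with $e^0\propto dt$. The rotation
generators $r_p$, with $r_p^{ij}=\epsilon_{pij}$, satisfy
\begin{equation}
\la r_p,r_q\ra=0,\quad \la r_p,\star r_q\ra=-\delta_{pq},\quad
\Sigma=\tfrac12\epsilon_{pij}\,e^i\wedge e^j\,r_p-e^0\wedge e^p\,{\star r_p}.
\label{r}
\end{equation}
To a symmetric matrix $s_{pq}$ we assign the one-forms $s_p=s_{pq}e^q$ and $s=s_pr_p$.
On the slice they obey
\begin{equation}
\epsilon_{abcd}\,e^b\wedge s^{cd}=0 .
\label{es}
\end{equation}
We shall use three algebraic facts.
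\begin{description}
\item[(a)] {\it Let $x$ be real. If $(\hat h+x\star)\Sigma$ pulls back to zero, then
$x=0$ and $\delta e^a=X^a dt$.} Indeed, $\la\Sigma_{ij},\Sigma_{kl}\ra=0$ for spatial
world indices and any tetrad. The variation of this identity gives
$x\la\Sigma_{ij},\star\Sigma_{ij}\ra=0$, so $x=0$. Then
$\delta e^{[a}\wedge e^{b]}=0$ on the slice, and so $\delta e^a$ pulls back to zero.

\item[(b)] {\it For $\chi\in Z$, the form $\chi\Sigma$ pulls back to zero exactly when
$\chi\Sigma=dt\wedge s$. This operator $\chi_s$ lies in $Z_0$ exactly when
$s_{pp}=0$.} Indeed, a symmetric operator that annihilates all $r_p$ has the form
$s_{pq}\,r_p\la r_q,\cdot\,\ra$, and (\ref{r}) gives the rest.

\item[(c)] {\it If $De=0$, then $Ds$ on the slice is the pull-back of $\psi\Sigma$ for
some $\psi\in Z_0$.} Indeed, a one-form $v$ annihilates all such pull-backs exactly
when $dt\wedge v\in(Y\oplus{\mathbb R}\star)\Sigma$. By (a) this means
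$v^{ab}=X^{[a}e^{b]}$. These forms also annihilate $Ds$, by the derivative of
(\ref{es}).
\end{description}

The momentum $\pi$ conjugate to the spatial connection is the pull-back of $B$, and
$A_t$ imposes the Gauss law $D\pi=0$. The primary constraints are the relations
between $\pi$ and the pull-back of $F$ that hold on $\M$. Since $\M$ is Lagrangian,
their differentials at $p\in\M$ are
$\la\delta\pi\wedge u\ra-\la\delta F\wedge v\ra$, where $(u,v)$ runs over
\begin{equation}
{\cal K}_p=\{(u,v):\ (\delta F,\delta B)=(dt\wedge u,\,dt\wedge v)\in T_p\M\}.
\end{equation}
Take $(u,v)$ of compact support. The smeared constraint generates $\delta A=u$,
$\delta\pi=Dv$. Up to an overall sign, the Poisson bracket of two such constraints is
\begin{equation}
\Omega=\int\la u\wedge Dv'\ra-\la u'\wedge Dv\ra .
\label{Om}
\end{equation}

By $GL(4)$ invariance, ${\cal K}_p$ contains the four vectors $(\iota_XF,\iota_XB)$.
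On solutions they generate diffeomorphisms combined with gauge transformations, so
their brackets with all the constraints vanish there. In the vacuum
$\beta\in Y\oplus{\mathbb R}\star$, and (a), (b) show that the remaining vectors are
\begin{equation}
(u,v)=(z_0^{-1}s,\,0),\qquad \chi_s\in\Z .
\end{equation}
These are five extra constraints if $\nu\neq0$, and six if $\nu=0$. They commute, and
with their secondary constraints they remove the spin-2 ghost.

We call the vacuum {\it regular} if this structure survives the interactions:
\begin{description}
\item[(R1)] $\dim{\cal K}_p$ is constant for $p$ near the vacuum;
\item[(R2)] $\Omega=0$ on local solutions, order by order in their expansion about
the vacuum.
\end{description}
If (R1) fails, a primary constraint is lost. If (R2) fails, a consistency condition
fixes a multiplier instead of giving a secondary constraint. These are the two forms
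of ``field activation'' used to reject theories in \cite{YN,KM}.

\subsection{Three degrees of freedom}
Consider $L_0$ with a vacuum at $\phi=0$, and put $c(0)=0$, $z(0)=z_0$. Suppose that
(\ref{rho}) holds. Here $B=z\Sigma+cF$, so in the vacuum
\begin{equation}
\beta=\hat h+z_0^{-1}(z'+\lambda c')\,\delta\phi .
\label{beta}
\end{equation}
The 17 equations for $e$ and $\phi$ determine the $Y\oplus{\mathbb R}\star$ part of
$z_0f$, the last component because $\rho\neq0$. They leave $e$, $\phi$ and the $Z_0$
part free. Hence the assumption of section 2 holds, $\mu=0$, $\nu\neq0$, and
$\kappa=\frac12\rho\,\delta\phi$.

The canonical form of the action is
\begin{equation}
S=\int dt\int\la\pi\wedge\dot A\ra+\la A_t,D\pi\ra+N^aC_a,\qquad
\pi=z\Sigma+cF,
\end{equation}
where $N^a=e^a_t$ and
$C_a=\frac12\epsilon_{abcd}\,e^b\wedge(zF-\frac13V\Sigma)^{cd}$. We have
\begin{equation}
\delta\pi-c\,\delta F=z\,\delta\Sigma+(z'\Sigma+c'F)\,\delta\phi .
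\label{dpi}
\end{equation}
By (a) and (\ref{rho}), near the vacuum the right side has rank 13 in the spatial
tetrad and $\phi$. So the 18 momenta obey five constraints besides $C_a=0$. By
(\ref{es}) they correspond to
\begin{equation}
u=z^{-1}s,\qquad v=cu,\qquad
\tau(s)\equiv\la(z'\Sigma+c'F)\wedge z^{-1}s\ra=0 .
\label{uv}
\end{equation}
In the vacuum $\tau(s)\propto\rho\,s_{pp}$, so the last equation just fixes the trace
of $s$. Hence $\dim{\cal K}_p\geq9$ near the vacuum. The dimension cannot exceed its
vacuum value 9, and (R1) follows. Substituting (\ref{uv}) in (\ref{Om}), integrating by
parts and using (\ref{r}), we find
\begin{equation}
\Omega=-\int\la dc\wedge u\wedge u'\ra
=\int\im\Big(\frac{c'}{z^2}\Big)\,d\phi\wedge s_p\wedge s'_p .
\label{Om0}
\end{equation}
So under (\ref{cond}) the five constraints commute identically, and (R2) holds.

We now impose (\ref{cond}) and finish the Dirac procedure. The flow $\delta_sA=u$,
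$\delta_s\pi=D(cu)$ gives $\delta_s\pi-c\,\delta_sF=g\,z\,d\phi\wedge s$. Write
$d\phi=\phi_je^j$ on the slice. The solution of (\ref{dpi}) is then
\begin{equation}
\delta_s\phi=0,\qquad \delta_se^0=0,\qquad \delta_se^i=-g\,\epsilon_{ijk}\phi_js_k ,
\label{flow}
\end{equation}
because $\epsilon_{pij}\,\delta_se^i\wedge e^j=g\,d\phi\wedge s_p$ for symmetric $s$.

The Gauss law and the tangential $C_a$ generate symmetries of the five constraints.
The secondary constraints are therefore $\delta_s\int N^aC_a=0$ with
$N^a=N\delta^a_0$. Using the derivative of (\ref{es}), we can write them as
\begin{equation}
\Psi_s=\int\frac N2\,\epsilon_{0bcd}\Big[\delta_se^b\wedge(zF-V\Sigma)^{cd}
+De^b\wedge s^{cd}-e^b\wedge d\phi\wedge\Big(\frac{z'}z\,s\Big)^{cd}\Big]=0 .
\label{sec}
\end{equation}
No derivative of $s$ or $N$ occurs. These are five local constraints, independent of
the lapse.

Their bracket with the primary constraints is $\delta_{s'}\Psi_s$. We show that it
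contains no derivative of $s'$. Such derivatives have three possible sources. The
first is the trace of $s$, which depends on $F$ through $\tau(s)=0$. The relevant
variation of $\tau$ is $g\la Ds'\wedge s\ra$, whose derivative terms vanish because
$\la r_p,r_q\ra=0$. The other two are $\delta_{s'}(zF)=Ds'+\ldots$ and
$\delta_{s'}De=D\delta_{s'}e+\ldots$. Replacing the derivative on $s'$ by a covector
$\xi$, we find that they contribute
\begin{equation}
N\,\xi\wedge\big(\delta_{s'}e^i\wedge s_i-\delta_se^i\wedge s'_i\big).
\end{equation}
This vanishes, since
$\delta_se^i\wedge s'_i=-g\,\epsilon_{ijk}\phi_j\,s_k\wedge s'_i$ is symmetric under
$s\leftrightarrow s'$.

The bracket is thus a $5\times5$ matrix at each point. In the vacuum only the variation
of $A$ inside $De$ contributes. It gives $\pm N\,\re(z_0^{-1})\,s_{pq}s'_{pq}$ times
the spatial volume, which is nondegenerate because $M^2>0$. By continuity the matrix
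is invertible whenever the fields and the derivatives entering it are close to their
vacuum values. The ten constraints are then of second class, and the preservation of
$\Psi_s$ fixes five multipliers algebraically.

With these multipliers, all field equations hold except possibly $C_a=0$ and $D\pi=0$.
The Noether identities make the time derivatives of $C_a$ and $D\pi$ linear and
homogeneous in $C_a$ and $D\pi$. So there are no further constraints, and $N^a$, $A_t$
remain arbitrary, which gives ten constraints of first class. The number of degrees of
freedom is
\begin{equation}
\tfrac12\,(36-10-2\cdot10)=3 .
\end{equation}
We have made no assumption on the position of the slice relative to $d\phi$. For
constant $z,c,V$, formulae (\ref{uv}) and (\ref{Om0}) hold with six unrestricted $s$,
so general relativity is regular too. Thus the conditions stated in the introduction
are sufficient.

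\section{Uniqueness}
Let now $L$ be any Lagrangian (\ref{L}) with a ghost-free regular vacuum. We first
write it as $L_0$ plus a remainder. Then we show that (R1) leaves only one possibility
for the leading term of the remainder, and that (R2) excludes it.

\subsection{Normal form}
Suppose $\nu\neq0$. The manifold $\M$ is the graph of an equivariant map over $T$, and
$T$ has two independent invariant vectors. So the Lorentz-invariant points
$(F,B)=(f\Sigma,b\Sigma)$ of $\M$, with $f,b\in{\mathbb C}$ and the vacuum tetrad, form a
surface. Choose in it an analytic curve $f(\phi),b(\phi)$ through the vacuum whose
tangent has $\beta_\star\neq0$. At each point of the curve, the Weyl part of the tangent
space has the form $\delta B=c(\phi)\,\delta F$, with $c$ complex and $c(0)=0$. Define
\begin{equation}
z(\phi)=b(\phi)-c(\phi)f(\phi).
\end{equation}
Then $z(0)=z_0$ and $b'(0)=z'+\lambda c'$, so (\ref{rho}) holds. If $\nu=0$, we put
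$z=z_0$, $c=0$ and omit $\phi$ in all that follows.

For any pair $(F,B)$ near the vacuum, define a new tetrad $e$, a scalar $\phi$ and
$q\in\Z$ by
\begin{equation}
B=\big(z(\phi)+z_0q\big)\Sigma(e)+c(\phi)F .
\label{coord}
\end{equation}
By (\ref{beta}) the Jacobian in $(e,\phi,q)$ is invertible, so the solution is locally
unique, analytic and covariant. Let $\chi$ be the projection of $z_0(f-\lambda)$ on $\Z$,
where now $F=f\Sigma(e)$. By (\ref{T}), $\delta q=0$ on $T$, and $(e,\phi,\chi)$ are
coordinates on $\M$.

Consider the four-form $L-\la z\Sigma\wedge F\ra-\frac12\la cF\wedge F\ra$ as a function on
$\M$. By covariance it equals $[U(\phi,\chi)-V(\phi)]\,\vol$, with analytic
Lorentz-invariant $U$ and $V$, where $U(\phi,0)=0$. From $\delta L=\la B\wedge\delta F\ra$
and (\ref{coord}), its differential is $\tr(q\,\delta\chi)\,\vol$ plus terms with $\delta e$
and $\delta\phi$. Hence $q=\partial U/\partial\chi$.

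It follows that the Lagrangian
\begin{equation}
L'=L_0+U(\phi,\chi)\,\vol
\label{nf}
\end{equation}
has the same value and the same $B$ as $L$ on $\M$. Since $e$ and $\phi$ vary independently
on $\M$, the relation $\delta L'=\la B\wedge\delta F\ra$ shows that $L'$ is stationary in
them there. The function $q$ and its differential vanish in the vacuum, so $U$ starts at
third order. As in section 4.2, the stationary set of $L'$ is then a manifold of dimension
36. It contains $\M$, and so coincides with it. Thus $L$ is equivalent to $L'$.

The remainder has one more property. Along our curve, a vector $\delta F=W\Sigma$,
$\delta B=c\,W\Sigma$ with $W\in\W$ is tangent to $\M$ and has
$\delta e=\delta\phi=\delta q=0$. Therefore
\begin{equation}
\frac{\partial^2U}{\partial\chi^2}(\phi,0)=0\quad\mbox{on }\W .
\label{noW}
\end{equation}

\subsection{Number of constraints}
Suppose that $U\neq0$. Let $U_n$, $n\geq3$, be its homogeneous part of lowest degree in
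$(\phi,\chi)$. We take $(\phi,\chi)=\ve(\phi_1,\chi_1)+O(\ve^2)$, and denote by $U_n''$ the
Hessian in $\chi$ at $(\phi_1,\chi_1)$.

As functions of $(e,\phi,\chi)$, the pairs $(F,B)$ for $L'$ and $L_0$ differ at order $n-1$.
Let $P$ and $P_0$ be the differentials of their pull-backs to the slice, so that
$P-P_0=O(\ve^{n-2})$. The kernel of $P$ is ${\cal K}_p$. The kernel of $P_0$ contains the
vectors $x_0$ given by (\ref{uv}), which have $\delta e=\delta\phi=0$ and do not require
(\ref{cond}).

By (R1) the rank of $P$ is constant, so $P$ has an analytic generalized inverse $P^+$. Then
$x_0-P^+Px_0$ lies in ${\cal K}_p$ and differs from $x_0$ by $O(\ve^{n-2})$. For each $s$
allowed by (\ref{uv}) we get in this way an element of ${\cal K}_p$ with
\begin{equation}
u=z^{-1}s+O(\ve^{n-2}),\qquad v=cu+\tilde v,\qquad
\tilde v,\ \delta e,\ \delta\phi=O(\ve^{n-2}),
\label{ker}
\end{equation}
and $\delta\chi=\chi_s+O(\ve)$. The variation of (\ref{coord}) reads
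\begin{equation}
dt\wedge\tilde v=(z+z_0q)\,\delta\Sigma+(z'\Sigma+c'F)\,\delta\phi+z_0\,\delta q\,\Sigma .
\end{equation}
Up to $O(\ve^{n-1})$, the first two terms lie in $z_0\Z^\perp\Sigma$. So for every
$\psi\in\Z$,
\begin{equation}
\la\psi\Sigma\wedge dt\wedge z_0^{-1}\tilde v\ra
=\ve^{n-2}\,U_n''(\psi,\chi_s)\,\vol+O(\ve^{n-1}).
\label{key}
\end{equation}
For $\psi=\chi_{s'}$ the left side contains $dt$ twice and vanishes. Thus (R1) implies
\begin{equation}
U_n''(\chi_s,\chi_{s'})=0\qquad
\mbox{for all }\phi_1,\chi_1\mbox{ and all }\chi_s,\chi_{s'}\in\Z .
\label{aff}
\end{equation}

\subsection{Spinor algebra}
We now solve (\ref{aff}). The coefficient of $\phi^{n-d}$ in $U_n$ is an invariant polynomial
of degree $d$ in $\chi$. Let $Q(x_1,\ldots,x_d)$ be its symmetric multilinear form. Equation
(\ref{aff}) says that $Q$ vanishes when two of its arguments are $\chi_s$ and $\chi_{s'}$.
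This is a polynomial identity, so it remains true for complex $s,s'$ and after any complex
Lorentz transformation.

Let $\nu\neq0$. There is no invariant linear form on $Z_0$, so $d\geq2$. The complexified
algebra is the sum of its self-dual and anti-self-dual parts, each a space of symmetric
spinors. Choose the spinor bases so that the rotations $r_p$ are diagonal in this sum. For two
independent commuting spinors $\theta,\zeta$ put
\begin{equation}
r=(\theta\otimes\theta,\ \zeta\otimes\zeta),\qquad x=r\,\la r,\cdot\,\ra .
\end{equation}
Writing $[\theta_1\theta_2]$ for the antisymmetric product, we have, up to constant factors,
\begin{equation}
\la r_1,r_2\ra=[\theta_1\theta_2]^2-[\zeta_1\zeta_2]^2,\qquad
\la r_1,\star r_2\ra=[\theta_1\theta_2]^2+[\zeta_1\zeta_2]^2 .
\end{equation}
In this subsection the subscripts on $r$ label different choices of spinors. Both products
vanish for $r_1=r_2$, so $x$ belongs to the complexified $Z_0$. Its components $\theta^4$,
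$\theta^2\zeta^2$, $\zeta^4$ span the three irreducible parts of that space. Hence $Q$ is
determined by the polynomial $Q(x_1,\ldots,x_d)$, which has degree four in each pair
$(\theta_j,\zeta_j)$.

If $\zeta_1=\theta_1$ and $\zeta_2=\theta_2$, then $r_1,r_2$ are rotations. So $x_1,x_2$ have
the form $\chi_s$, and $Q=0$. Acting on the $\zeta_j$ alone by $SL(2,{\mathbb C})$, we see that
$Q=0$ whenever $[\theta_1\theta_2]=[\zeta_1\zeta_2]\neq0$. Therefore $Q$ is divisible by the
irreducible polynomial $[\theta_1\theta_2]-[\zeta_1\zeta_2]$. It is even in $\zeta_1$, so it
is also divisible by $[\theta_1\theta_2]+[\zeta_1\zeta_2]$. The same holds for every pair of
arguments, and all these factors are distinct. We conclude that
\begin{equation}
\prod_{j<l}\la r_j,r_l\ra\quad\mbox{divides}\quad Q(x_1,\ldots,x_d).
\label{div}
\end{equation}
The product has degree $2(d-1)$ in $(\theta_1,\zeta_1)$, which leaves three cases.
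\begin{enumerate}
\item For $d\geq4$ this degree exceeds four, so $Q=0$.
\item For $d=3$, $Q$ is a multiple of
$\la r_1,r_2\ra\la r_2,r_3\ra\la r_3,r_1\ra=\tr(x_1x_2x_3)$.
\item For $d=2$, invariance gives
$Q=a_+[\theta_1\theta_2]^4+a_0[\theta_1\theta_2]^2[\zeta_1\zeta_2]^2+a_-[\zeta_1\zeta_2]^4$.
Here $a_\pm=0$ by (\ref{noW}), and then $a_0=0$ by (\ref{div}).
\end{enumerate}

Let $\nu=0$, so that $d=n\geq3$. We now use all simple bivectors $r_j=a_j\wedge b_j$, whose
operators $x_j$ span the complexified $Z$. The product
$\la r_1,r_2\ra\propto\det(a_1,b_1,a_2,b_2)$ is irreducible. At its generic zero the four
vectors lie in a non-null hyperplane. Then $r_1,r_2$ are rotations of that hyperplane, and
$Q=0$. So (\ref{div}) holds again. The degrees in $a_1$ are $d-1$ for the product and two for
$Q$. Hence $d=3$ and $Q\propto\tr(x_1x_2x_3)$.\footnote{This second case is the algebra behind
Lovelock's list of fully degenerate metric Lagrangians \cite{Lov}; see also \cite{CNCL}.}

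Thus in both cases
\begin{equation}
U_n=\gamma\,\phi^{n-3}\,\tr\chi^3,\qquad\gamma\neq0,
\label{Un}
\end{equation}
with $n=3$ if $\nu=0$.

\subsection{Commutation of constraints}
We evaluate $\Omega$ on a perturbative solution with first-order part $(\phi_1,\chi_1)$. Any
local solution of the linear theory can occur here. Indeed, at each higher order the connection
is found algebraically. What remains is the Klein--Gordon equation and the linearized Einstein
equations, with a source conserved by the Noether identities. These are locally solvable in the
harmonic gauge.

Insert (\ref{ker}) in (\ref{Om}) and integrate by parts:
\begin{equation}
\Omega=-\int\la dc\wedge u\wedge u'\ra
+\int\la Du\wedge\tilde v'\ra-\la Du'\wedge\tilde v\ra .
\end{equation}
Since $dc=O(\ve)$, the first term equals (\ref{Om0}) up to $O(\ve^{n-1})$. For the others we use
(\ref{key}), with the $\psi$ supplied by fact (c). By (\ref{Un}),
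\begin{equation}
U_n''(\psi,\chi_{s'})\,\vol=\la K\psi\Sigma\wedge dt\wedge s'\ra,\qquad
K=6\gamma\,\phi_1^{n-3}\chi_1=K^\dagger .
\end{equation}
So $\la Du\wedge\tilde v'\ra=\ve^{n-2}\la K\,Ds\wedge s'\ra+O(\ve^{n-1})$. One more integration
by parts gives
\begin{equation}
\Omega=\int\Big[\im\Big(\frac{c'}{z^2}\Big)\delta_{pq}\,d\phi
-\ve^{n-2}\la r_p,(DK)r_q\ra\Big]\wedge s_p\wedge s'_q+O(\ve^{n-1}).
\label{final}
\end{equation}
The matrices $s,s'$ can be multiplied by arbitrary functions. Hence (R2) requires the leading
integrand to vanish pointwise. We test it at one point with the traceless matrices
\begin{equation}
s={\rm diag}[1,0,-1],\qquad s'_{12}=s'_{21}=1,\quad\mbox{other }s'_{pq}=0 .
\end{equation}
For them $s_1\wedge s'_1=e^1\wedge e^2$ and $s_2\wedge s_2'=s_3\wedge s_3'=0$.

Write $\im(c'/z^2)=\gamma'\phi^{m-1}+\ldots$ with $\gamma'\neq0$. Put $m=\infty$ if this function
vanishes identically, and $n=\infty$ if $U=0$.

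Suppose first that $m<n-2$. The field $\phi_1$ obeys the Klein--Gordon equation, so we can take
$\phi_1=1$ and $d\phi_1=e^3$ at our point. The integrand of order $\ve^m$ is then
$\gamma'e^3\wedge e^1\wedge e^2\neq0$, which contradicts (R2).

Suppose next that $n$ is finite and $m\geq n-2$. At order $\ve^{n-2}$ the first term of
(\ref{final}) depends only on $\phi_1$. Take a linear solution with $\phi_1=1$ at our point, and
add to it a torsion-free solution of the linearized Einstein equations with Weyl tensor $W$.
This keeps $\phi_1$ and adds $z_0W$ to $\chi_1$. The values of $W$ and $\nabla W$ at a point are
restricted only by the Bianchi identity \cite{Pen}. So we can take those of a plane wave running
along the third axis, at a node of the wave. Multiplication by $z_0$ only rescales the wave and
rotates its polarization, and we can arrange that
\begin{equation}
W=0,\qquad\la r_p,D(z_0W)r_q\ra={\rm diag}[1,-1,0]_{pq}\;e^3
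\end{equation}
on the slice at our point. The integrand changes by $-6\gamma\,e^3\wedge e^1\wedge e^2\neq0$. It
cannot vanish for both solutions, which again contradicts (R2).

Thus $n=m=\infty$. By analyticity $U=0$ and $\im(c'/z^2)=0$. For $\nu\neq0$ this gives
(\ref{L0})--(\ref{rho}). For $\nu=0$ it gives general relativity, in agreement with \cite{KM}
and now also at $\lambda=0$. The classification is proved.

\section{Consequences}
\subsection{Quadratic Lagrangians}
The function $c(\phi)$ of section 5.1 is, up to a constant, the Hessian (\ref{w}) of $\ell$ on
$\W$, taken along the Lorentz-invariant points. Let $\ell$ be a polynomial of degree at most two
in $f$, without auxiliary scalars. This includes all ten curvature-squared invariants. The
Hessian is then constant, so a ghost-free regular theory of this type has $g=0$.

If the scalar is present, we can rescale the tetrad and relabel $\phi$ so that
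$z=M^2(1+i\phi)$. Elimination of the connection gives the known Lagrangian \cite{Imm,KSZ}
\begin{equation}
\Big[\frac{M^2}2R-\frac{3M^2}4\,\frac{(\nabla\phi)^2}{1+\phi^2}-V(\phi)\Big]\vol .
\end{equation}
Thus every ghost-free regular quadratic theory with $M^2>0$ is, near its vacuum, exactly Einstein
gravity with at most one minimally coupled scalar.

The pure Yang--Mills Lagrangian of \cite{Kis} is not among them. On $f=\lambda+W$ it equals
$\ell=a\,\tr f^2$ with a constant $a$. So $b_0=2a\lambda$, $w=2a$, and (\ref{M}) gives $z_0=0$.
When the vacuum strength is an actual solution, the term linear in the dynamical curvature is
compensated by the quadratic one. For a torsion-free connection this is the statement that the
square of the Riemann tensor is the Gauss--Bonnet density plus four times the square of the
traceless Ricci tensor.

\subsection{Cosmological term}
For $L_0$ the vacuum equations (\ref{vac}) are
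\begin{equation}
V=3\lambda\,\re z,\qquad V'=6\lambda\,\re z'+3\lambda^2\,\re c' .
\end{equation}
The cosmological constant vanishes exactly at a double zero of $V$, whatever $g$ is. There
$\kappa=\frac12\rho\,\delta\phi$ and (\ref{S2}) give $m_0^2=2M^2V''/(3\rho^2|z_0|^2)$.

A polynomial example, with real constants $\alpha$ and $m_0$, is
\begin{equation}
z=M^2(1+i\phi),\quad
c=\alpha\Big(\phi+i\phi^2-\frac{\phi^3}3\Big),\quad
V=\frac38\,m_0^2M^2(\phi-1)^2 .
\label{ex}
\end{equation}
Since $c'=\alpha(1+i\phi)^2$, condition (\ref{cond}) holds. The vacuum $\phi=1$ is flat, with
$\rho=\frac12$, and carries the graviton and a scalar of mass $m_0$. The scale is set by the
condensate $B=M^2(1+\star)\Sigma$, in which the two tensor structures have equal weight, as in
the ansatz of \cite{Kis}. Here, however, the cosmological constant vanishes through the tuning of
one constant in $V$.

At the vacuum value of $\phi$, every Einstein space with the cosmological constant $3\lambda$
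solves the tetrad and connection equations of $L_0$. It solves the scalar equation up to the
source $\frac12\tr(c'W^2)$. Thus the departure from Einstein gravity begins at second order in
the Weyl curvature. In (\ref{ex}) we have $c'(1)=2i\alpha$, and this source is the Pontryagin
density, as in dynamical Chern--Simons gravity. The metric version of that theory has extra,
ghost-like modes \cite{CNCL,CS}, while (\ref{ex}) has three degrees of freedom.

\subsection{Gravitational waves}
Condition (\ref{cond}) can also be seen on a flat Friedmann background, which need not be close to
the vacuum. Take $L_0$ with arbitrary $z$ and $c$. Put $e^0=dt$ and $A={\cal A}^pr_p$, with complex
spatial one-forms ${\cal A}^p$. By (\ref{r}), up to a total derivative,
\begin{equation}
L_0=-dt\wedge\im\Big[\frac z2\,\epsilon_{pij}\,e^i\wedge e^j\wedge\dot{\cal A}^p
-iz\,e^p\wedge{\cal F}^p-\frac{\dot c}2\,{\cal C}\Big],
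\end{equation}
where ${\cal F}^p=d{\cal A}^p-\frac12\epsilon_{pij}{\cal A}^i\wedge{\cal A}^j$ and
${\cal C}={\cal A}^p\wedge d{\cal A}^p
-\frac13\epsilon_{pij}{\cal A}^p\wedge{\cal A}^i\wedge{\cal A}^j$ are spatial forms.

Let $e^p=a(t)(\delta_{pj}+h_{pj})dx^j$ and
${\cal A}^p=(\bar{\cal A}(t)\delta_{pj}+y_{pj})dx^j$. Take $h_{pj}$ and $y_{pj}$ proportional to
one real normalized transverse traceless eigenmode of the curl, with amplitudes $h$ and $y$. The
eigenvalue $k$ has opposite signs for the two helicities. After integration by parts, the terms
that determine the kinetic energy are
\begin{equation}
-\im\Big[a^2z\,\dot h\,y-\tfrac12\big(iza+\dot c\,(k+\bar{\cal A})\big)y^2\Big].
\end{equation}
Eliminating the complex amplitude $y$ gives $\frac12a^3{\cal G}(k)\,\dot h^2$, where
\begin{equation}
{\cal G}(k)=\re\Big[\frac1z-i\,\frac{\dot c}{z^2}\,\frac{k+\bar{\cal A}}a\Big]^{-1}.
\end{equation}
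The sign of $\cal G$ is that of
$\re z^{-1}+\im[\dot c\,z^{-2}(k+\bar{\cal A})]/a$. If $\dot c/z^2$ is not real, one helicity
becomes a ghost at large momentum. Under (\ref{cond}) the sign is that of
$\re z^{-1}+g\dot\phi\,\im\bar{\cal A}/a$, which does not depend on $k$ and is positive near the
vacuum. Thus the condition that preserves the constraints also keeps both helicities free of
ghosts at all momenta.\footnote{A positive momentum-dependent kinetic term was also found in
\cite{Qiu}, for a different, parity-even model with torsion and an Euler coupling.}

\section{Discussion}
The Lorentz group is noncompact, so the Yang--Mills energy of its gauge field is indefinite. One
may hope, as in \cite{Kis}, that a suitable effective action and vacuum cure this and leave
Einstein gravity with some massive modes. We have answered this question for analytic Lagrangians
that depend algebraically on the strength. The Planck mass is given by (\ref{M}). No massive vector
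appears, and a massive spin-2 mode is always a ghost. The regular theories that keep a
non-graviton mode are exactly (\ref{L0})--(\ref{rho}). They form a larger class than the known
pseudoscalar models, with an additional free function $g$ that cannot be reached by Lagrangians
quadratic in the strength.

The results are classical and concern the gravitational field without matter. The classification
is local in the space of field strengths, and it does not cover explicit dependence on the torsion
or on derivatives of $F$ and of the scalars. For $g\neq0$ we have proved the count of modes and the
signs of the kinetic terms stated above. We have not proved the positivity of the full nonlinear
energy or the well-posedness of the Cauchy problem. These questions remain open, as do the coupling
of Weyl spinors, the behaviour of (\ref{cond}) under quantum corrections, and a dynamical reason for
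the double zero of $V$.

\end{document}
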